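\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.8cm,vmargin=1.8cm]{geometry}
\usepackage[square,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Band clipping and flux choking in boundary-driven nonlinear periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear periodic structure driven at its boundary has to select the amplitude and the wavenumber of the wave that it radiates. Perturbation models of this selection predict that dispersion branches are clipped and that cutoffs can move into the pass band. However, these effects occur near the band edges, where the underlying expansions are not uniform. We resolve the selection by proving a limiting absorption principle for semi-infinite chains with cubic springs: as the damping vanishes, all small periodic responses converge to a single radiating solution. The result holds for the full lattice equations, with an amplitude bound that is uniform up to the band edges. At one type of edge the branch is indeed clipped, by $\sqrt2$ times the amount predicted earlier. At the other type the chain chokes: above a threshold, the radiated wave and its power are exactly independent of the excitation amplitude, and the cutoff remains the linear one. We then extend the theorem to locally-resonant structures and show that the bandgap extension attributed to hardening resonators is, in this limit, a choked pass band.
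\end{abstract}

\section{Introduction}

Nonlinear periodic structures are attractive for wave control because their dispersive properties depend on the amplitude of the signal (see \cite{Review} for a review). For cubic springs, the frequency correction of a wave of given wavenumber is well established. Chakraborty and Mallik \cite{CM} computed amplitude-dependent cutoffs, Lazarov and Jensen \cite{LJ} treated nonlinear resonators, and Narisetti et al.\ \cite{NLR} obtained corrected branches by a perturbation expansion.

When the structure is driven at one end, the frequency is given instead. Jiao and Gonella \cite{JG}, building on \cite{JG19}, studied this case with a modified multiple scales scheme. They found that the branch of a hardening chain stops short of the zone boundary, an effect they named wavenumber-space band clipping (see also \cite{BaeOh}). They also predicted a lowered cutoff in softening chains and an extended bandgap in chains with hardening resonators. Later, Fang and Leamy \cite{FL} discovered, by first-order perturbation and simulation, that some evanescent waves in softening chains decay to a nonzero amplitude that does not depend on the input.

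Rigorous results address other regimes. Deift, Kriecherbauer and Venakides \cite{DKV} constructed radiating periodic solutions of driven chains with general force laws. They work at a fixed frequency away from the band edges, let the drive tend to zero, and build the outgoing wave into the ansatz. Garrido et al.\ \cite{GKLO} treated forcing outside the spectrum. For the integrable defocusing nonlinear Schr\"odinger (NLS) equation, which is the formal envelope equation at some edges, Lenells \cite{Lenells} showed that single-frequency boundary values must belong to one of five families, and solutions realizing the plane-wave family were constructed in \cite{FLQ}. Two of these families are the continuum counterparts of the states found below.

An undamped chain admits many periodic responses to the same drive. To our knowledge, the works above do not establish which one a lattice selects when the nonlinear shift is comparable to the distance from the band edge, although clipping and cutoff shifts occur precisely there. In this paper we add a small damping, require decay at infinity, and remove the damping. In Section 2 we prove that this procedure has a unique limit for the monatomic chain, and we determine the resulting dispersion relation (Theorem~\ref{thm:main}). No harmonic is truncated and no envelope approximation is made. In Section 3 the result is extended to locally-resonant structures (Theorem~\ref{thm:mim}). The treatment is entirely analytical.

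\section{Dispersion relation of the boundary-driven monatomic chain}

In this section we reduce the periodic responses to a map in four dimensions, follow its decaying orbits as the damping vanishes, and extract the dispersion relation.

\subsection{Center manifold analysis}

Consider the chain
\begin{equation}\label{chain}
m(\ddot u_n+\nu\dot u_n)=f(u_{n+1}-u_n)-f(u_n-u_{n-1})\quad(n\ge1),\qquad u_0=A\cos\omega t,
\end{equation}
where $f(d)=kd+\Gamma d^3$, $\Gamma\neq0$ and $\nu\ge0$. Put $\theta=\omega t$. Let $X$ be the Sobolev space $H^1$ of real functions $\Re\sum_l\hat u_le^{-il\theta}$, with $l\geq 1$ odd. A \emph{steady response} is a solution with every $u_n\in X$. We write $u_n=\Re(z_ne^{-i\theta})+Qu_n$, where $Q$ projects onto the harmonics $l\ge3$. Eq.~\ref{chain} becomes
\begin{equation}\label{general}
u_{n+1}-2\mathbf c\,u_n+u_{n-1}=N(u_{n-1},u_n,u_{n+1}),
\end{equation}
where $\mathbf c$ multiplies the $l$th harmonic by $c(\Lambda_l)$, with $\Lambda_l=l^2\omega^2+il\nu\omega$, and
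\[
c(\Lambda)=1-\frac{m\Lambda}{2k},\qquad N=-\frac\Gamma k\left[(u_{n+1}-u_n)^3+(u_{n-1}-u_n)^3\right].
\]
We abbreviate $c_\nu=c(\Lambda_1)$ and $c=c(\omega^2)$. The linear wavenumber $\xi_0\in[0,\pi]$ satisfies $\cos\xi_0=c$. On the linear wave $\Re(ze^{i(n\xi_0-\theta)})$, the first harmonic of the cubic part of $N$ at $n=0$ is $2\beta|z|^2z$, with
\begin{equation}\label{beta}
\beta=\frac{3\Gamma}{2k}(1-c)^2 .
\end{equation}

We fix a compact frequency interval $\Omega$. With Section 3 in mind, we use only the following properties.
\begin{itemize}
\item[(P1)] On $\Omega$, $0<|c|\le1$ and $\partial c/\partial\Lambda<0$. The multiplier $B$ with symbol $1/(2c(\Lambda_l))$, $l\ge3$, is smooth in $(\omega,\nu)$, and $\|B\|<1/2$.
\item[(P2)] $N$ is analytic near zero, of cubic order, smooth in $(\omega,\nu)$ and symmetric in $u_{n\pm1}$. It commutes with time shifts and, for $\nu=0$, with time reversal.
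\item[(P3)] The time-averaged power $P_n=-\langle f(u_{n+1}-u_n)\dot u_n\rangle$ obeys $P_{n-1}-P_n=\nu\Pi(u_n)$. Here $\Pi$ is smooth and invariant under time shifts, $\Pi(0)=0$, and $\Pi(u_n)\ge C^{-1}|z_n|^2$.
\item[(P4)] If $\Omega$ contains a band edge ($|c|=1$), where $\beta=\beta_e$, then the edge is of one of three types: \emph{clipping} ($c\beta_e<0$), \emph{choking} ($c\beta_e>0$), or \emph{neutral} ($c=1$ and $N(u,u,u)\equiv0$).
\end{itemize}
For Eq.~\ref{chain} they hold, with $\Pi=m\langle\dot u_n^2\rangle$, whenever $\omega\sqrt{m/k}$ stays in $(2/3,\sqrt2)$ or in $(\sqrt2,2]$. The upper edge is clipping for $\Gamma>0$ and choking for $\Gamma<0$.

Constants $C$ and $O(\cdot)$ terms are uniform in $\omega\in\Omega$ unless stated otherwise. ``Smooth'' means $C^q$ for a large fixed $q$. We repeatedly use the fact that a smooth even function is a smooth function of the square of its argument \cite{Whitney}.

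The reduction follows the spatial center manifold method of James \cite{James}. We multiply $N$ by a smooth cutoff function of $\|u_{n-1}\|^2+\|u_n\|^2+\|u_{n+1}\|^2$. This preserves the symmetries, leaves small solutions unchanged, bounds the derivatives, and makes the Lipschitz constant as small as desired. With $h_n=Qu_n$, and $N_n^1$ the first harmonic of $N_n$, Eq.~\ref{general} splits into
\begin{equation}\label{split}
z_{n+1}-2c_\nu z_n+z_{n-1}=N_n^1,\qquad h_n=B(h_{n+1}+h_{n-1}-QN_n).
\end{equation}
Fix $\mu>1$ with $2\mu\|B\|<1$.

\begin{lemma}\label{lem:red}
For $\omega$ near $\Omega$ and small $\nu$, Eq.~\ref{split} has the following properties.
\begin{itemize}
\item[(a)] For each $x=(z,p)\in\mathbb C^2$ there is exactly one solution $U[x]$ on $\mathbb Z$ with $\|U_n\|=O(\mu^{|n|})$, $z_0=z$ and $z_1-z_{-1}=2p$. Each $U_n$ is smooth in $(x,\omega,\nu)$ and Lipschitz in $x$. The shift $n\mapsto n+1$ thus defines a diffeomorphism $T$ of $\mathbb C^2$.
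\item[(b)] There is exactly one solution $u[x]$ on $n\ge0$ with $Qu_0=0$ and $\|u_n-U_n\|=O(\mu^{-n})$. It is continuous in $(x,\omega,\nu)$, and $\|u_n-U_n\|\le C|x|^3\mu^{-n}$. Its boundary value is $u_0=\Re[(z+E(x))e^{-i\theta}]$, where $E$ commutes with phase rotations and, for small $x,\tilde x$,
\begin{equation}\label{offset}
|E(x)-E(\tilde x)|\le C(|x|^2+|\tilde x|^2)\,|x-\tilde x| .
\end{equation}
\item[(c)] Every bounded solution on $n\ge0$ with $Qu_0=0$ is some $u[x]$, and $\sup_{n\ge0}|T^nx|\le C\sup_n\|u_n\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For given $N_n$, solve the second equation by a Neumann series. Solve the first by variation of constants, with the kernel $g_s=\sin(s\xi_\nu)/\sin\xi_\nu$, where $\cos\xi_\nu=c_\nu$. We have $|g_s|\le se^{s|\Im\xi_\nu|}$, and $\Im\xi_\nu$ is small. Fix a large $K$ and let $\mu^{1/K}\le\lambda\le\mu$. Summing outward from $n=0$ gives a solution operator that is bounded in the norm $\sup\lambda^{-|n|}\|u_n\|$. Summing from $+\infty$, that is $z_n=\sum_{s\ge1}g_sN^1_{n+s}$, gives one that is bounded in the norm $\sup\lambda^{n}\|u_n\|$, either on $\mathbb Z$ or on $n\ge0$ with $h_0$ prescribed. These operators are smooth in $(\omega,\nu)$. For a small cutoff radius, the nonlinear problem is a contraction in all these norms.

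The first family of norms gives (a). Smoothness is the standard property of contractions on a scale of spaces \cite{VvG}: the derivative of order $i$ solves a linear equation, with the same contraction constant, in the weight $\lambda^i$. The weight $\mu^{1/3}$ shows that $QU_0=O(|x|^3)$.

For (b), apply the contraction in the second family to $d=u-U$, with $Qd_0=-QU_0$. This gives $\|d_n\|\le C|x|^3\mu^{-n}$. For two data $x,\tilde x$, the nonlinear terms differ by a small multiple of $\|d-\tilde d\|$ plus $C\|d\|\,\|U-\tilde U\|$, evaluated at adjacent sites. Since $\|U_n-\tilde U_n\|\le C\mu^{n/2}|x-\tilde x|$, the weight $\mu^{1/2}$ gives
\[
\|d_0-\tilde d_0\|\le C\|QU_0-Q\tilde U_0\|+C|x|^3|x-\tilde x|,
\]
and Eq.~\ref{offset} follows. The same comparison gives continuity in $(\omega,\nu)$. The symmetries follow from uniqueness.

For (c), extend $u$ by zero to $n<0$. It then solves Eq.~\ref{split} up to a residual of size $C\sup\|u_n\|$ at $n=-1,0$. The contraction on $\mathbb Z$ removes this residual by a correction bounded by $C\mu^{-n}\sup\|u_n\|$. The corrected sequence is some $U[x]$, and $u=u[x]$ by (b).
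\end{proof}

\subsection{Traveling waves}

From now on $x_n=(z_n,p_n)=T^nx$ refers to $U[x]$. The first part of Eq.~\ref{split} reads
\begin{equation}\label{reduced}
z_{n\pm1}=c_\nu z_n+F(x_n)\pm p_n ,
\end{equation}
where $F=O(|x|^3)$ is smooth. It commutes with phase rotations, is even in $p$ and, for $\nu=0$, commutes with conjugation. In particular $F(0,p)=F(0,-p)=-F(0,p)$, so $|F|\le C|z||x|^2$. In terms of $\rho=|z|^2$ and $w=p/z$,
\[
z_{n\pm1}=(G_n\pm w_n)z_n,\qquad G=c_\nu+\rho\,\varphi(\rho,w),
\]
with $\varphi$ smooth up to $\rho=0$. We work in the set $\mathcal V=\{|z|^2\le\bar\rho,\ |p|^2\le25\bar\rho\}$. The constant $\bar\rho$ is so small that the cutoff is inactive there, and it will be decreased finitely many times.

Define the flux
\[
J_n=\frac{P_{n-1}+P_n}{k\omega}=\Im(\bar z_np_n)+O(|x_n|^4),\qquad j=J/\rho=\Im w+O(\rho).
\]
Let $\nu=0$ in the rest of this subsection. Then $J$ is conserved, and we use it to eliminate the phase, as is customary in nonlinear transmission problems \cite{DLS}. We have
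\begin{equation}\label{ratio}
\rho_{n\pm1}=\rho_n(1+H_n\pm2Y_n),\qquad H=|G|^2+|w|^2-1,\qquad Y=\Re(G\bar w).
\end{equation}
Reflection and time reversal both reverse $J$. Hence $j$ is even in $\Re w$ and odd in $\Im w$, $Y$ has the opposite parities, and $H$ is even in both. Since $(Y,j)=(c\Re w,\Im w)+O(\rho)$ and $c\ne0$, we can use $(\rho,j,Y)$ as coordinates for $|w|\le4$. Then $H$ is a smooth function of $(\rho,j^2,Y^2)$, equal to $j^2+Y^2/c^2-(1-c^2)$ at $\rho=0$. Solving $H=0$ for $j^2$ at $Y=0$ and factoring gives the exact representation
\begin{equation}\label{H}
H=\big(j^2-\Phi(\rho)\big)H_1+Y^2H_2,\qquad \Phi(0)=1-c^2,
\end{equation}
where $\Phi$, $H_1(\rho,j^2)=1+O(\rho)$ and $H_2(\rho,j^2,Y^2)=c^{-2}+O(\rho)$ are smooth.

Suppose $Y=0$ and $j=\sqrt{\Phi(\rho)}>0$. Then $w$ is imaginary and $G$ is real, so $H=0$ means $G=\cos\xi$ and $w=i\sin\xi$ with $0<\xi<\pi$. Thus $(z_0,z_1)=e^{i\xi}(z_{-1},z_0)$. Two consecutive values of $z$ determine $x$, so $U_{n+1}(\theta)=U_n(\theta-\xi)$. This is an exact traveling wave of the lattice. By the definition of $\beta$ we have $\varphi(0,i\sin\xi_0)=\beta$, and $\varphi(\rho,i\sin\xi)$ is smooth in $\sin^2\xi$. Therefore
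\begin{equation}\label{disp}
\cos\xi=c+\beta\rho+O(\rho^2),\qquad \Phi=\sin^2\xi\,(1+O(\rho)).
\end{equation}

The flux of this wave satisfies $J^2=\rho^2\Phi$, whose derivative is $\rho\Psi$ with $\Psi=2\Phi+\rho\Phi'$. At an edge, setting $w=0$ in Eq.~\ref{ratio} gives $\Phi'(0)=-2c\beta_e$. For $\omega$ inside the band and $\rho\le\bar\rho$ there are four cases.
\begin{itemize}
\item Away from the edges, $\Phi$ and $\Psi$ are bounded below by a positive constant.
\item Near a clipping edge, $\Phi'\ge|\beta_e|$. Hence $\Phi\ge|\beta_e|\rho$ and $\Psi>0$.
\item At a neutral edge, uniform motions are solutions, so $\Phi\equiv0$. Nearby, $\Phi=(1-c^2)(1+\rho\times\text{smooth})$ and $\Psi>0$.
\item Near a choking edge, $\Phi'$ and $\Psi'/3$ are close to $-2|\beta_e|$. Hence $\Psi$ has at most one zero $\rho_s<\bar\rho$, and it has one close to the edge. There the flux attains its strict maximum $J_s$, and
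\begin{equation}\label{sonic}
\rho_s=\frac{1-c^2}{3|\beta_e|}\big(1+O(1-c^2)\big),\qquad \Phi(\rho_s)=\frac{1-c^2}{3}\big(1+O(1-c^2)\big).
\end{equation}
\end{itemize}
We call the wave at $\rho_s$ the \emph{saturated wave}. Put $\rho_*=\rho_s$ if it exists and $\rho_*=\bar\rho$ otherwise, and let $J_*$ be the corresponding flux. In all cases
\begin{equation}\label{branch}
\Phi>0,\qquad\Psi>0,\qquad \rho|\Phi'|\le C\Phi\qquad(0\le\rho<\rho_*).
\end{equation}
The waves with $\rho<\rho_*$ form the \emph{lower branch}, which is smoothly parametrized by $J\in[0,J_*)$.

\subsection{Vanishing-damping analysis}

For $\nu>0$ the flux decreases along the chain. We first show that a decaying orbit follows the lower branch wherever its flux allows. The proof uses the familiar expansion of an almost invariant slow manifold \cite{MacKay}.

\begin{lemma}\label{lem:slow}
Fix $\omega\in\Omega$ with $|c|<1$, and $J_1<J_*$. Let $\nu>0$ be small, and let $(x_n)_{n\ge0}$ be a nonzero orbit in $\mathcal V$ that tends to zero. Whenever $J_n\le J_1$, the point $(\rho_n,w_n)$ is within $C\nu$ of the lower-branch wave of flux $J_n$. Here $C$ depends on $\omega$ and $J_1$.
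\end{lemma}

\begin{proof}
All constants may depend on $\omega$ and $J_1$. Near this part of the branch $\Im w>0$, so $(J,w)$ are smooth coordinates up to $J=0$. The branch is a graph $w=w_*(J)$. By (P3), the backward map has the form
\[
J_{n-1}=J_n\big(1+\nu a(J_n,w_n,\nu)\big),\qquad w_{n-1}=M(J_n,w_n,\nu),
\]
with $a>0$ and $M$ smooth.

Let $L(J)=D_wM(J,w_*(J),0)$. At fixed $J$, the derivative of $J^2/\rho^2-\Phi$ on the branch is $-\Psi/\rho$. Linearizing Eq.~\ref{ratio} therefore gives
\[
\delta\rho_{n+1}+\delta\rho_{n-1}=2(1-H_1\Psi)\,\delta\rho_n .
\]
We have $0<H_1\Psi=2(1-c^2)+O(\rho)<2$. Thus $L$ has determinant $1$ and trace in $(-2,2)$. It preserves the definite quadratic form $\pm\det(d,Ld)$, which defines a norm $\|\cdot\|_J$ depending smoothly on $J$.

At $J=0$ the map is that of the linear chain, $M=(c_\nu-w)^{-1}-c_\nu$. It has the fixed point $i\sin\xi_\nu$, with multiplier $e^{2i\xi_\nu}$. By (P1), $\Im\xi_\nu=\sigma\nu+O(\nu^2)$ with $\sigma=\omega|\partial c/\partial\Lambda|/\sin\xi_0>0$. Since $L(0)$ is a rotation, $\|\cdot\|_0$ is a multiple of the Euclidean norm.

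Because $L-I$ is invertible, we can successively choose smooth $w^{(1)}(J)$ and $w^{(2)}(J)$ so that the curve $W=w_*+\nu w^{(1)}+\nu^2w^{(2)}$ is invariant up to $O(\nu^3)$. In particular $W(0,\nu)=i\sin\xi_\nu+O(\nu^3)$. For $d_n=w_n-W(J_n,\nu)$ we obtain
\[
d_{n-1}=\big(L(J_n)+\nu L_1(J_n)\big)d_n+O(|d_n|^2+\nu^2|d_n|+\nu^3),
\]
where $L_1$ is smooth and $L(0)+\nu L_1(0)=e^{2i\xi_\nu}+O(\nu^2)$. Passing from $\|\cdot\|_{J_n}$ to $\|\cdot\|_{J_{n-1}}$ costs a factor $1+O(\nu J_n)$. Writing $\|d_n\|$ for $\|d_n\|_{J_n}$, we find
\begin{equation}\label{drift}
\|d_{n-1}\|\le\big(1-2\sigma\nu+C\nu J_n+C\nu^2+C\|d_n\|\big)\|d_n\|+C\nu^3 .
\end{equation}

The origin is a hyperbolic fixed point of $T$, and the orbit lies on its stable manifold. Hence $w_n\to i\sin\xi_\nu$, and $\lim d_n=O(\nu^3)$. We now iterate backward from large $n$. While $J_n\le\sigma/C$, Eq.~\ref{drift} preserves the bound $\|d_n\|\le(2C/\sigma)\nu^2$. Afterward $J$ grows by a factor of at least $1+\nu\min a$ per step, so it exceeds $J_1$ within $O(1/\nu)$ steps. During these steps, as long as $\|d_n\|\le\nu$, the factor in Eq.~\ref{drift} is at most $1+O(\nu)$. Gronwall's inequality then gives $d_n=O(\nu^2)$, which also maintains $\|d_n\|\le\nu$. Since $J_n$ is monotone, this covers every $n$ with $J_n\le J_1$.
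\end{proof}

The estimate degenerates at the saturated wave. The passage through that point need not be resolved, however, because undamped orbits with large flux can be classified directly.

\begin{lemma}\label{lem:choke}
Let $\nu=0$ and suppose that $\rho_s$ exists. Let $(x_n)_{n\ge0}$ be an orbit in $\mathcal V$ with $J\ge J_s$. Then $J=J_s$, $|w_n|\le3$, and $\rho_n$ decreases to $\rho_s$. Any two such orbits satisfy
\begin{equation}\label{lip}
|w_0-\tilde w_0|\le C\,|\log(\rho_0/\tilde\rho_0)| .
\end{equation}
Either the orbit is the saturated wave, or it approaches a phase shift of that wave at the rate $1/n$, with
\begin{equation}\label{layer}
\lim_{n\to\infty}n^2(\rho_n-\rho_s)=|\beta_e|^{-1}\big(1+O(1-c^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Convexity.} Since $\rho^2\Phi\le J_s^2\le J^2$, Eq.~\ref{H} gives $H_n\ge0$ when $|w_n|\le4$. When $|p_n|\ge2|z_n|$, Eq.~\ref{reduced} gives $\rho_{n+1}+\rho_{n-1}\ge8\rho_n$. So $\rho_n$ is convex. Being bounded, it is nonincreasing, and its second differences tend to zero. Its limit $\rho_\infty$ is positive, since otherwise $x_n\to0$ and $J=0$. Hence eventually $|w_n|<2$, and $H_n\to0$. This forces $J^2=\rho_\infty^2\Phi(\rho_\infty)$, so $J=J_s$ and $\rho_\infty=\rho_s$.

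\emph{Bounds.} We use a discrete Landau inequality. If $|y_i|\le b$ for $i\ge n$, and the second differences at $i>n$ are at most $\eta^2b$ with $\eta\le1$, then $|y_{n+1}-y_n|\le3\eta b$. To see this, expand $y_{n+i}$ about $n$ with $i=\lceil1/\eta\rceil$.

From $|z_{n+1}|\le|z_n|$ and $|F|\le C|z||x|^2$ we get $|w_n|\le3$. As $1-c^2\le C\rho_s$, the sequence $(\operatorname{sgn}c)^nz_n$ has second differences at most $C\rho_n|z_n|$. Landau's inequality then shows that $w_n$, $Y_n$ and $j_n$ are $O(\sqrt{\rho_n})$.

Put $e=\rho-\rho_s\ge0$ and $D(\rho)=J_s^2/\rho^2-\Phi(\rho)$. The condition $\Psi(\rho_s)=0$ gives $J_s^2=\rho_s^3|\Phi'(\rho_s)|/2$, so
\[
D'=|\Phi'(\rho_s)|\,(1-\rho_s^3/\rho^3)+O(e).
\]
Consequently $|\beta_e|e/\rho\le D'\le C$ and $0\le D\le Ce$. Since $\rho_n|Y_n|=(e_{n-1}-e_{n+1})/4\le e_{n-1}/4$, Eq.~\ref{ratio} yields, for $n\ge0$,
\[
e_{n+1}-2e_n+e_{n-1}\le C\rho_ne_n+C\sqrt{\rho_n}\,e_{n-1}.
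\]
It follows that $e_{n-1}\le3e_n$ and $|Y_n|\le e_n/\rho_n$. Together with $Y_n=O(\sqrt{\rho_n})$, this gives
\begin{equation}\label{Ybound}
Y_n^2\le C\sqrt{\bar\rho}\;e_n/\rho_n .
\end{equation}

\emph{Comparison.} Let $\mathcal H(\rho,Y)=DH_1+Y^2H_2$ denote $H$ at $J=J_s$. Since $j^2\le C\rho$, the total $\rho$-derivatives of $H_1$ and $H_2$ are bounded. For $|Y|\le C\sqrt{\bar\rho}$ we therefore have
\[
|\partial_Y\mathcal H|\le1,\qquad |\partial_\rho\mathcal H|\le C,\qquad\partial_\rho\mathcal H\ge\tfrac12|\beta_e|\,e/\rho-CY^2 .
\]
As $e/\rho$ increases with $\rho$, Eq.~\ref{Ybound} shows that $\mathcal H(\rho,\tilde Y_n)$ is strictly increasing for $\rho\ge\tilde\rho_n$.

Suppose that $\log(\rho_n/\tilde\rho_n)$ has a positive local maximum at some $n\ge1$. The ratios $q^\pm=\rho_{n\pm1}/\rho_n$ then satisfy $q^\pm\le\tilde q^\pm$. Put $\Sigma=(\tilde q^+-q^+)+(\tilde q^--q^-)\ge0$. Eq.~\ref{ratio} gives
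\[
-\tfrac12\Sigma=\mathcal H(\rho_n,Y_n)-\mathcal H(\tilde\rho_n,\tilde Y_n)>-|Y_n-\tilde Y_n|\ge-\tfrac14\Sigma,
\]
which is impossible. The same holds with the orbits exchanged, and $\rho_n/\tilde\rho_n\to1$. Therefore $|\log(\rho_1/\tilde\rho_1)|\le\ell:=|\log(\rho_0/\tilde\rho_0)|$. The relation $\rho_1/\rho_0=1+\mathcal H+2Y_0$ now gives $|Y_0-\tilde Y_0|\le C\ell$. The differences in $\rho$ and in $j=J_s/\rho$ obey the same bound, which proves Eq.~\ref{lip}.

\emph{Decay.} In this step constants may depend on $\omega$. If one $e_n$ vanishes, all do. Otherwise, with $\gamma=|\Psi'(\rho_s)|H_1(\rho_s,\Phi(\rho_s))=6|\beta_e|(1+O(1-c^2))$,
\[
e_{n+1}-2e_n+e_{n-1}=\gamma e_n^2(1+o(1))+O\big((e_{n-1}-e_{n+1})^2\big).
\]
The right side is $O(e_n^2)$, so Landau's inequality gives $e_n-e_{n+1}=O(e_n^{3/2})$, and the last term is negligible. Multiplying by $e_{n-1}-e_{n+1}$ and summing to infinity gives $(e_n-e_{n+1})^2\sim\frac23\gamma e_n^3$. Thus $e_{n+1}^{-1/2}-e_n^{-1/2}\to\sqrt{\gamma/6}$, which is Eq.~\ref{layer}. Finally, $w_n$ and $z_{n+1}/z_n$ differ from their saturated values by $O(e_n)=O(n^{-2})$. The phase therefore converges at the rate $1/n$.
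\end{proof}

\subsection{Selected dispersion relation}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume (P1)--(P4). There are $\varepsilon,A_*>0$, depending only on the chain and on $\Omega$, such that (i)--(iii) hold for every $\omega\in\Omega$ with $|c|<1$ and every $0<A\le A_*$.
\begin{itemize}
\item[(i)] For all sufficiently small $\nu>0$ there is a steady response with $\sup\|u_n\|\le\varepsilon$ and $u_n\to0$. As $\nu\to0$, all such responses converge, at each site, to the same undamped response. As $n\to\infty$, this limit approaches an exact traveling wave that carries power $P>0$. Its wavenumber $\xi\in(0,\pi)$ and first-harmonic amplitude $r$ satisfy $\cos\xi=c+\beta r^2+O(r^4)$.
\item[(ii)] There is a threshold $A_s(\omega)$, which is finite close to a choking edge and infinite elsewhere. For $A\le A_s$, the wave is approached exponentially fast, $r=A(1+O(A^2))$, and
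\begin{equation}\label{BE}
\cos\xi=c+\beta A^2+O(A^4).
\end{equation}
\item[(iii)] For $A\ge A_s$, the quantities $r$, $\xi$ and $P$ are exactly independent of $A$. Up to factors $1+O(1-c^2)$,
\begin{equation}\label{choked}
A_s^2\simeq r^2\simeq\frac{1-c^2}{3|\beta_e|},\qquad \sin^2\xi\simeq\frac{1-c^2}{3},\qquad P\simeq\frac{k\omega\,(1-c^2)^{3/2}}{6\sqrt3\,|\beta_e|}.
\end{equation}
For $A>A_s$, the squared first-harmonic amplitude approaches $r^2$ according to Eq.~\ref{layer}.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] At a choking edge, and in a fixed adjacent interval of the gap, every undamped steady response with $\sup\|u_n\|\le\varepsilon$ decays to zero and carries no power.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Outgoing states.} Let $\mathcal O$ consist of the traveling waves with $\rho\le\rho_*$ and the initial states of the orbits in Lemma~\ref{lem:choke}. By Eq.~\ref{branch}, $\rho\,d\sqrt\Phi/d\rho$ is bounded, so Eq.~\ref{lip} also holds for two such waves. The two families share the saturated wave and lie on opposite sides of $\rho_s$. Hence Eq.~\ref{lip} holds throughout $\mathcal O$. Since $|w|\le3$, we get $|x-\tilde x|\le C|z-\tilde z|$ on $\mathcal O$.

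By Eq.~\ref{offset}, for small $\bar\rho$, $E$ is then a function of $z$ on $\mathcal O$, with Lipschitz constant at most $1/10$ and $E(0)=0$. Thus the boundary condition
\begin{equation}\label{bc}
z+E(x)=A
\end{equation}
has at most one solution in $\mathcal O$. Also, for $z>\tilde z>0$,
\[
|z+E|^2-|\tilde z+\tilde E|^2=\Re\big[(z-\tilde z+E-\tilde E)\,\overline{(z+\tilde z+E+\tilde E)}\big]>0,
\]
so $|z+E|$ increases strictly with $|z|$.

\emph{Limits are outgoing.} Fix $\delta>0$ with $\delta^2<\bar\rho$. Along a sequence $\nu\to0$, let $x^\nu\to x\neq0$ be states whose forward orbits stay in $|x|\le\delta$ and tend to zero. If $J(x)<J_*$, Lemma~\ref{lem:slow} shows that $x$ is on the lower branch.

Suppose instead that $J(x)\ge J_*$, and take any $J_1\in(0,J_*)$. The flux decreases to zero in steps of size $O(\nu)$. By Lemma~\ref{lem:slow}, the orbit of $x^\nu$ therefore passes within $O(\nu)$ of the wave of flux $J_1$. It follows that $\rho_*\le\delta^2<\bar\rho$, so $\rho_*=\rho_s$, and Lemma~\ref{lem:choke} applies to the orbit of $x$. In both cases $x\in\mathcal O$.

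\emph{Convergence.} For small $\varepsilon$, Lemma~\ref{lem:red}(c) writes each response in (i) as $u[x^\nu]$, with $x^\nu$ as above. Every limit point of $x^\nu$ lies in $\mathcal O$ and solves Eq.~\ref{bc}. There is thus only one limit point $x$, and $u[x^\nu]\to u[x]$ at each site by Lemma~\ref{lem:red}(b).

\emph{Existence.} Fix a small $\delta'>0$ independent of $\omega$. For $\nu>0$, let $S_0$ be a closed, forward-invariant disk in the local stable manifold of the origin, contained in $|x|<\delta'$. The sets $S_i=T^{-i}S_0$ are connected, increasing and forward invariant. One of them reaches $|x|\ge\delta'$. Otherwise a nonzero orbit would stay in $\mathcal V$ for all $n\in\mathbb Z$. Then (P3) would give $\sum\rho_n<\infty$, hence $P_n\to0$ at both ends, hence $\rho_n\equiv0$.

The first such $S_i$ lies in $|x|\le C\delta'$. For small $\delta'$, each of its points gives a decaying solution $u[x]$ of size at most $\varepsilon$. Choose $x^\nu\in S_i$ with $|x^\nu|\ge\delta'$. Its limit points lie in $\mathcal O$, where $|z|\ge|x|/\sqrt{10}$. So $|z+E|\ge\delta'/5$ at $x^\nu$ for small $\nu$. Since $0\in S_i$, connectedness shows that $|z+E|$ takes every value $A\le A_*:=\delta'/5$. A time shift makes $z+E$ equal to $A$.

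\emph{Formulas.} Define $A_s$ as $|z+E|$ at the saturated wave, and $A_s=\infty$ if $\rho_s$ does not exist. By monotonicity, the selected state is a traveling wave for $A\le A_s$, and an orbit of Lemma~\ref{lem:choke} with $\rho_0>\rho_s$ for $A>A_s$. Statements (i)--(iii) now follow from Lemma~\ref{lem:red}(b), Eqs.~\ref{disp}, \ref{sonic} and \ref{layer}, and $P=k\omega J/2$.

For (iv), we have $\Phi(0)\le0$ and $\Phi'<0$, so $\Phi<0$ for $\rho>0$. The convexity step of Lemma~\ref{lem:choke} then applies for any $J$. A positive limit $\rho_\infty$ would require $\Phi(\rho_\infty)\ge0$. Hence $\rho_\infty=0$ and $J=0$.
\end{proof}

\subsection{Comparison with multiple scales predictions}

In our notation, the relation derived in \cite{JG} is
\begin{equation}\label{theirs}
(\xi_0-\xi)\sin\xi=\beta A^2 .
\end{equation}
Eq.~\ref{BE} has instead $\int_\xi^{\xi_0}\sin s\,ds$ on the left, as one also finds by inverting the classical frequency correction \cite{NLR}. The two agree to leading order in the interior of the band. At the edge they differ by a factor of two.

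For $\Gamma>0$ there is no threshold, and Eq.~\ref{BE} holds up to the edge. As $\omega$ approaches the cutoff,
\begin{equation}\label{clip}
\pi-\xi=\sqrt{12\Gamma/k}\;A\,\big(1+O(A^2+1-c^2)\big).
\end{equation}
This proves that the band is clipped. Eq.~\ref{theirs} gives $\sqrt{6\Gamma/k}\,A$, which is too small by a factor $\sqrt2$.

For $\Gamma<0$ the conclusions differ qualitatively. Take $m=k=1$. To leading order, Eq.~\ref{theirs} loses its solution at $2-\omega=6|\Gamma|A^2$, which was interpreted as a lowered cutoff. By Theorem~\ref{thm:main}, the wave instead keeps the imposed amplitude until $2-\omega\simeq\frac92|\Gamma|A^2$. Beyond this point the chain is choked, with
\[
r^2\simeq\frac{2(2-\omega)}{9|\Gamma|},\qquad(\pi-\xi)^2\simeq\frac43(2-\omega),\qquad P\simeq\frac{4(2-\omega)^{3/2}}{9\sqrt3\,|\Gamma|}.
\]
The branch runs all the way to $(\xi,\omega)=(\pi,2)$ along a curve that does not depend on $A$. Power is transmitted just below $\omega=2$ and, by (iv), not just above it. The cutoff is therefore exactly the linear one.

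Statement (iii) establishes a saturation effect of the kind discovered by Fang and Leamy \cite{FL}, and identifies its mechanism: the chain selects the traveling wave of maximal power. To leading order, its squared amplitude is $2/3$ of that of the zone-boundary standing wave of the same frequency. The same ratio governs the critical current of a superconducting wire \cite{LA}. The leading terms in Eq.~\ref{choked} also match the first NLS family listed by Lenells \cite{Lenells}.

\section{Bandgaps in nonlinear locally-resonant periodic structures}

Internal resonators open a bandgap whose upper bound is the cut-on frequency of the optical branch. In this section we determine whether boundary excitation can move that bound.

\subsection{Center manifold analysis}

Consider the mass-in-mass chain
\begin{equation}\label{mim}
\begin{aligned}
m_1(\ddot u_n+\nu\dot u_n)&=f_1(u_{n+1}-u_n)-f_1(u_n-u_{n-1})+f_2(v_n-u_n),\\
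m_2(\ddot v_n+\nu\dot v_n)&=-f_2(v_n-u_n),
\end{aligned}
\end{equation}
with $f_i(d)=k_id+\Gamma_id^3$ and $u_0=A\cos\omega t$. As in \cite{JG}, system A has $\Gamma_1\ne0=\Gamma_2$, and system B has $\Gamma_1=0\ne\Gamma_2$. Define
\[
\alpha(\Lambda)=\frac{m_2\Lambda}{k_2-m_2\Lambda},\qquad c(\Lambda)=1-\frac{m_1\Lambda+k_2\alpha(\Lambda)}{2k_1}.
\]
The function $c$ has a negative derivative on both sides of the pole $\Lambda=k_2/m_2$. The acoustic band lies below the pole and the optical band above it. Let $\omega_{\max}$ be the top of the optical band. Take $\Omega$ inside one closed band, with $c\neq0$ and $3\omega>\omega_{\max}$. Then $c(l^2\omega^2)\le c(9\omega^2)<-1$ for $l\ge3$, and (P1) holds.

The multipliers $\boldsymbol\alpha$ and $R$ with symbols $\alpha(\Lambda_l)$ and $(k_2-m_2\Lambda_l)^{-1}$ are bounded on $X$ and smooth in $(\omega,\nu)$. For the stretch $y_n=v_n-u_n$, the second line of Eq.~\ref{mim} reads
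\[
y_n=\boldsymbol\alpha u_n-\Gamma_2R(y_n^3).
\]
The implicit function theorem gives a unique small solution $y_n=y(u_n)$, which is analytic and inherits the symmetries. Since $1-k_2R=-\boldsymbol\alpha$, the resonator force is $k_2\boldsymbol\alpha u_n-\Gamma_2\boldsymbol\alpha(y_n^3)$. The first line of Eq.~\ref{mim} thus takes the form of Eq.~\ref{general}, with
\[
N=-\frac{\Gamma_1}{k_1}\left[(u_{n+1}-u_n)^3+(u_{n-1}-u_n)^3\right]+\frac{\Gamma_2}{k_1}\boldsymbol\alpha\big(y(u_n)^3\big),
\]
and (P2) holds. Multiplying the two equations by $\dot u_n$ and $\dot v_n$ and averaging gives (P3), with $f=f_1$ and $\Pi=\langle m_1\dot u_n^2+m_2\dot v_n^2\rangle$. Finally, the first harmonic of $[\Re(ze^{-i\theta})]^3$ is $\frac34|z|^2z$, so
\begin{equation}\label{betamim}
\beta=\frac{3}{8k_1}\left[4\Gamma_1(1-c)^2+\Gamma_2\,\alpha(\omega^2)^4\right].
\end{equation}
In systems A and B this is nonzero at every edge, except at the cut-on of system A. There $c=1$ and $N$ vanishes on uniform motions, so that edge is neutral. This verifies (P4) and proves the following.

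\begin{theorem}\label{thm:mim}
Let $\Omega$ be a compact interval in a closed pass band of system A or B, on which $c\ne0$ and $3\omega>\omega_{\max}$. Then Theorem~\ref{thm:main} holds for responses with $u_n$ and $v_n$ small in $X$, with $k=k_1$ and with $\beta$ given by Eq.~\ref{betamim}. The edges have the following types.
\begin{center}
\begin{tabular}{lcc}
\hline
 & hardening & softening\\
\hline
systems A and B, edges at $\xi=\pi$ & clipping & choking\\
system A, optical cut-on & neutral & neutral\\
system B, optical cut-on & choking & clipping\\
\hline
\end{tabular}
\end{center}
\end{theorem}

By Eq.~\ref{BE}, a clipping edge removes a wavenumber interval of length $\sqrt{2|\beta_e|}\,A\,(1+O(A^2))$. At the neutral edge $\Phi$ vanishes, so no interval is removed.

\subsection{Comparison with multiple scales predictions}

For hardening system B, Eq.~\ref{theirs} has no solution in an interval of width $O(A^2)$ above the cut-on frequency. This interval was identified in \cite{JG} as an extension of the bandgap. Theorem~\ref{thm:mim} shows that, for $A\le A_*$ and vanishing damping, it is part of a choked pass band. Positive power is radiated throughout the interval, and the optical branch starts at $\xi=0$ at the linear cut-on frequency. Since $\alpha=-(m_1+m_2)/m_2$ at the cut-on, the transmitted amplitude is
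\begin{equation}\label{limiter}
r^2\simeq\frac{8k_1(1-c^2)}{9\Gamma_2}\left(\frac{m_2}{m_1+m_2}\right)^4 .
\end{equation}
The structure thus acts as an amplitude limiter whose output level is set by the frequency.

The parameters of \cite{JG} are $m_1=k_1=k_2=1$, $m_2=0.5$ and, in our normalization, $\Gamma_2=0.1$. They give $\omega_{\max}/3\approx0.79$, so the condition $3\omega>\omega_{\max}$ holds at all three edges at positive frequency. At $\omega=1.76$, where strong attenuation of a drive $A=0.6$ was reported, $1-c^2\approx0.26$ and Eq.~\ref{limiter} gives $r\approx0.17$. Such a drop could be read as a bandgap response even though power continues to flow. This figure is only indicative, since we have not shown that $A_*$ is as large as $0.6$.

\section{Conclusions}

We have proved a limiting absorption principle for boundary-driven monatomic and locally-resonant chains with cubic springs, with an amplitude bound that is uniform up to the band edges. It defines the dispersion relation under boundary excitation without a plane-wave assumption. The sign of $c\beta_e$ decides the behavior at an edge. If it is negative, the branch is clipped by $\sqrt{2|\beta_e|}\,A$ to leading order. If it is positive, the chain chokes: it radiates the wave of maximal power through an algebraic boundary layer, and the cutoff does not move.

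The results concern small, odd-harmonic periodic responses of semi-infinite chains. They do not address stability or convergence from rest. We have also excluded the band center, where the trace in Lemma~\ref{lem:slow} approaches $-2$, frequencies whose third harmonic is not above the spectrum, and the gap side of a clipping edge, where supratransmission occurs \cite{KLR}.

\end{document}
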